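\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}\newcommand{\N}{\mathbb N}
\newcommand{\limi}{\varprojlim}\newcommand{\limone}{\varprojlim\nolimits^{1}}
\newcommand{\hot}{\mathbin{\widehat\otimes}}
\newcommand{\ab}{\mathrm{ab}}
\DeclareMathOperator{\cd}{cd}
\title{Exceptional Primes of One-Relator Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Mikhovich showed that each higher homotopy group of the integral Bousfield--Kan
completion of a one-relator complex is a product of local factors over all
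primes. We evaluate this product. Over every subring of \(\Q\) the answer is an
explicit expression in the homotopy groups of spheres and a finite set of
exceptional primes. If each generator occurs in at most \(s\) syllables of the
relator, with arbitrary exponents, we determine all exceptional primes \(p>s\).
This answers the question of Serre and Gildenhuys affirmatively for such
relators and primes: either the pro-\(p\) group has cohomological dimension at
most two, or its relation subgroup is normally generated by a power of a
generator. The bound \(p>s\) in this alternative is sharp. A commutator has no
exceptional primes. The proofs use a root construction for pro-\(p\) relators
and a Lyndon-word criterion relative to a normal subgroup of infinite rank. We
also show that, for an arbitrary finite two-complex, the product decomposition
is equivalent to rational asphericity.
\end{abstract}
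\noindent\textbf{Keywords:} Bousfield--Kan completion, one-relator pro-\(p\)
groups, cohomological dimension, Fox derivatives, Lyndon words.

\section{Introduction and main results}
A discrete one-relator group has cohomological dimension at most two unless its
relator is a proper power \cite{lyndon}. Serre \cite{serre} asked for a
pro-\(p\) analogue, and Gildenhuys \cite{gildenhuys} showed that a change of
relator has to be allowed. The resulting question is whether \(\cd F/(r)>2\)
forces \((r)=(v^p)\) for some element \(v\) of the free pro-\(p\) group \(F\).
We answer it for relators with few syllables, and use the answer to compute the
higher homotopy of completed presentation complexes.

We write \(F_d\) and \(F\) for the discrete and the pro-\(p\) free group on
\(x_1,\ldots,x_d\). Subgroups and ideals of compact objects are closed, \((r)\)
is the normal closure of \(r\), and \(\Phi(N)=N^p[N,N]\). Commutators
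\([x,y]=x^{-1}y^{-1}xy\) are left-normed. For \(1\ne r\in F_d\), let \(K\) be
the presentation complex of \(G=F_d/(r)\). Its Bousfield--Kan completion
\cite{bk} at a subring \(k\subseteq\Q\) is \(k_\infty K\), and
\(K_p^\wedge=(\F_p)_\infty K\). The main theorem of Mikhovich
\cite[Theorem~1.1]{adelic} states that \(\Q_\infty K\) and its adelic
counterpart are aspherical, and that
\begin{equation}\label{product}
\pi_j(\Z_\infty K)\cong\prod_p\pi_j(K_p^\wedge),\qquad j\ge2.
\end{equation}

Call \(p\) \emph{exceptional} if \(K_p^\wedge\) is not aspherical, and let
\(\Sigma(r)\) be the set of exceptional primes. By
\cite[Theorem~1.2 and Proposition~2.1]{adelic},
\begin{equation}\label{sigma}
p\in\Sigma(r)\iff\pi_2(K_p^\wedge)\ne0\iff\cd F/(r)>2.
\end{equation}
Two integers will control this set. Write the relator in syllables,
\begin{equation}\label{syllables}
r=x_{i_1}^{e_1}\cdots x_{i_l}^{e_l},
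\end{equation}
and let \(s(r)\) be the largest number of times that one index occurs among
\(i_1,\ldots,i_l\). It does not depend on the exponents. Next, choose \(n\)
with \(r\in\gamma_nF_d\setminus\gamma_{n+1}F_d\), and let \(\Gamma\) be
\(G/\gamma_{n+1}G\) modulo torsion. The \emph{Fox content} \(m(r)\) is the
greatest common divisor of all coefficients of the images of the Fox
derivatives \(\partial_ir\) in \(\Z\Gamma\). It is a positive integer
(Proposition~\ref{content}).

\begin{theorem}\label{main}
Let \(d\ge2\) and \(1\ne r\in F_d\), proper powers being allowed. For every
subring \(k\subseteq\Q\) and every \(j\ge2\),
\begin{equation}\label{formula}
\pi_j(k_\infty K)\cong
\prod_{\substack{p\in\Sigma(r)\\ 1/p\notin k}}\pi_j(K_p^\wedge)\cong
\prod_{\substack{p\in\Sigma(r)\\ 1/p\notin k}}\ \prod_{n=2}^{j}
\bigl(\pi_j(S^n)\otimes\Z_p\bigr)^{\N}.
\end{equation}
The set \(\Sigma(r)\) is finite and has the following properties.
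\begin{enumerate}[label=\textup{(\alph*)}]
\item Every exceptional prime divides \(m(r)\), so that \(\Z[1/m(r)]_\infty K\)
is aspherical. One has \(m(r)\le s(r)\) unless exactly one generator has
nonzero exponent sum in \(r\), and \(m(r)\le s(r)/2\) if \(r\in[F_d,F_d]\).
\item A prime \(p>s(r)\) is exceptional if and only if, for some generator
\(x_i\) and some power \(q>1\) of \(p\), the word \(r\) lies in the normal
closure of \(x_i^q\) in \(F_d\) and its exponent sum in \(x_i\) is not
divisible by \(pq\).
\item If \(r=[a,b]\) for some \(a,b\in F_d\), then \(\Sigma(r)\) is empty and
\(\Z_\infty K\) is aspherical.
\end{enumerate}
\end{theorem}
The cases \(k=\Q\) and \(k=\Z\) contain rational asphericity and
\eqref{product}. The condition in (b) is tested by reducing \(r\) in
\(\Z/q*F_{d-1}\). The three bounds involving \(s(r)\) are sharp
(Section~\ref{examples}). For a relator that is not a proper power,
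\eqref{formula} also evaluates the Baer limit and the completed Fox kernel of
\cite[Theorems~1.3 and~1.4]{adelic}: both are isomorphic to
\(\prod_{p\in\Sigma(r)}\Z_p^\N\).

Parts (b) and (c) come from the following answer to the question of Serre and
Gildenhuys.
\begin{theorem}\label{serremain}
Let \(1\ne r\in F\).
\begin{enumerate}[label=\textup{(\alph*)}]
\item Suppose that \(r\) has the form \eqref{syllables} with \(e_j\in\Z_p\),
and that each index occurs fewer than \(p\) times. Then either
\(\cd F/(r)\le2\), or \((r)=(x_i^q)\) for some \(i\) and some power \(q>1\) of
\(p\).
\item If \(r=[a,b]\) with \(a,b\in F\), then \(\cd F/(r)\le2\).
\end{enumerate}
\end{theorem}

Its proof starts from a statement about arbitrary pro-\(p\) relators.
\begin{theorem}\label{rootmain}
For every \(1\ne r\in F\) there are \(u\in F\) and a power \(q\ge1\) of \(p\)
such that \(N=(u)\) has the following properties: \(\F_p[[F/N]]\) is a domain,
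\(N_\ab\) is a free \(\Z_p[[F/N]]\)-module with basis \(u\), and
\[
r\in u^q[N,N].
\]
If \(\cd F/(r)>2\), then \(q>1\) and the degree of \(r\) in the Zassenhaus
filtration of \(N\) is divisible by \(p\).
\end{theorem}

The last theorem gives the exact range of \eqref{product} when the number of
relators is unrestricted. It is proved in Appendix~\ref{twocomplexes}.
\begin{theorem}\label{converse}
For a finite connected two-complex \(X\), let
\(\kappa_j:\pi_j(\Z_\infty X)\to\prod_p\pi_j(X_p^\wedge)\) be the natural map.
The following are equivalent: \(\kappa_2\) is bijective; \(\kappa_j\) is
bijective for all \(j\ge2\); \(\pi_2(\Q_\infty X)=0\).
\end{theorem}

Sufficient conditions for \(\cd F/(r)\le2\) are due to Labute \cite{labute},
Tsvetkov \cite{tsvetkov}, Romanovskii \cite{romanovskii},
Gildenhuys--Ivanov--Kharlampovich \cite{gik} and G\"artner \cite{gaertner}.
Finiteness of \(\Sigma(r)\) alone can be deduced from Labute's theorem, which
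excludes the primes not dividing the leading Lie term of \(r\). The content of
that term is not bounded in terms of \(s(r)\), as \([x_1^e,x_2]\) shows. When
\(r\notin[F_d,F_d]\), the exceptional primes are known to divide all exponent
sums \cite[Proposition~4.10]{adelic}.

Our main tool is Proposition~\ref{criterion}, which concerns the initial form
of \(r\) in a normal subgroup \(N\). For \(N=F\) it is known
\cite{labute,gaertner}. In degree one it is the method of testing the Fox row
over a quotient without zero divisors; compare \cite{romanovskii}. We claim no
novelty for these two cases. The general case adapts Anick's argument on words
without overlaps \cite{anick}, which is also the basis of the mildness criteria
in \cite{efrat,gaertner}. On the homotopical side we take rational asphericity
and the completed Mannan formulas from \cite{liemodels,adelic}.

We do not settle the question of Serre and Gildenhuys in general. In
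Theorem~\ref{main}, the prime divisors \(p\le s(r)\) of \(m(r)\) may remain
undecided. Section~\ref{examples} gives a further test for them.

\section{The relative criterion}\label{relative}
\subsection{Admissible subgroups}
For a normal subgroup \(N\) of \(F\), put
\[
Q=F/N,\qquad\Lambda=\Z_p[[Q]],\qquad\Omega=\F_p[[Q]],\qquad V=N/\Phi(N).
\]
The group \(N\) is free pro-\(p\) of at most countable rank, and \(Q\) acts on
\(N_\ab\) and \(V\) by \(y\mapsto gyg^{-1}\). Fox derivatives are normalized by
\(f-1=\sum_i\partial_if\,(x_i-1)\). They give the first map of the exact
relation sequence \cite[Chapter~V, \S6]{nsw}
\begin{equation}\label{relation}
0\longrightarrow N_\ab\longrightarrow\Lambda^d\longrightarrow\Lambda
\longrightarrow\Z_p\longrightarrow0.
\end{equation}
Its terms have no \(p\)-torsion, so it stays exact modulo \(p\). In particular
\(V\) embeds in \(\Omega^d\).

Call \(N\) \emph{admissible} if \(\Omega\) is a domain. In that case
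\(\Lambda\) is a domain, \(Q\) is torsion-free, and
\begin{equation}\label{torsionfree}
\lambda v\ne0\qquad\text{for }0\ne\lambda\in\Omega,\quad 0\ne v\in V.
\end{equation}
The intersection of a chain of admissible subgroups is admissible, since an
inverse limit of domains is a domain.

A finite \(p\)-group acts unipotently in characteristic \(p\). Hence every
countably based compact \(\Omega\)-module \(E\) has a finite or infinite chain
of open submodules \(E=E_1\supset E_2\supset\cdots\) with zero intersection and
with \(E_i/E_{i+1}\cong\F_p\). Elements \(e_i\in E_i\setminus E_{i+1}\) form a
topological basis with \(ge_i\in e_i+E_{i+1}\) for all \(g\in Q\). We call such
a basis \emph{adapted}.

\begin{lemma}\label{extension}
Let \(N'\subseteq N\) be normal in \(F\). If \(N\) is admissible and \(N/N'\)
is torsion-free abelian, then \(N'\) is admissible. In particular, a normal
subgroup with torsion-free nilpotent quotient is admissible.
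\end{lemma}
\begin{proof}
The group \(A=N/N'\) is a product of copies of \(\Z_p\). Lift an adapted basis
of \(A/A^p\) to a basis \((a_i)\) of \(A\) converging to \(1\). Then
\(\F_p[[A]]\) consists of all formal sums of commutative monomials in
\(T_i=a_i-1\). Order the monomials by degree. Within one degree, look at the
first variable whose exponents differ, and declare the monomial with the larger
exponent to be smaller. This is a well-order compatible with multiplication.
Conjugation by an element of \(F\) changes \(T_i\) only by larger monomials, so
the same is true of every monomial.

Choose a continuous section \(\sigma:Q\to F/N'\) and extend it linearly and
continuously to \(\Omega\). Each element of \(\F_p[[F/N']]\) is uniquely a sum
\(\sum_\mu\mu\,\sigma(\lambda_\mu)\) over the monomials, with
\(\lambda_\mu\in\Omega\). Since \(\sigma(g)\sigma(g')\in A\sigma(gg')\), the
formula
\[
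\mu\,\sigma(\lambda)\cdot\mu'\sigma(\lambda')
=\mu\mu'\,\sigma(\lambda\lambda')+\text{terms with monomials larger than }\mu\mu'
\]
holds for \(\lambda,\lambda'\in Q\). By linearity and continuity it holds for
all \(\lambda,\lambda'\in\Omega\). Thus the coefficients of the least monomials
multiply, and \(\F_p[[F/N']]\) is a domain. For the last assertion, start from
\(N=F\) and use the upper central series of the quotient, whose factors are
torsion-free.
\end{proof}

\subsection{Leading words}
Let \(I\) be the augmentation ideal of \(B=\F_p[[N]]\), so that
\(I^n/I^{n+1}=V^{\hot n}\). For \(1\ne r\in N\), the \emph{degree} of \(r\) in
\(N\) is the largest \(n\) with \(r-1\in I^n\); this is its degree in the
Zassenhaus filtration. The class \(\rho\in V^{\hot n}\) of \(r-1\) is the
\emph{initial form} of \(r\) in \(N\). We call \(\rho\) a \emph{Lie element} if
it lies in the closed span of the iterated brackets of \(n\) elements of \(V\).

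In finite rank, initial forms belong to the free restricted Lie algebra, which
is spanned by the \(p^i\)th powers, \(i\ge0\), of homogeneous Lie polynomials
\cite[Sections~2 and~5]{gaertner}. Passing to the limit over free quotients of
finite rank, we see that \(\rho\) is a Lie element whenever \(p\nmid n\).

A \emph{Lyndon word} is a nonempty word that is smaller, in dictionary order,
than each of its proper nonempty suffixes. The free Lie algebra has a basis
indexed by Lyndon words, in which the element indexed by \(\ell\) is \(\ell\)
plus larger words of the same length \cite[Theorems~4.9 and~5.1]{reutenauer}.
So the least word of a nonzero homogeneous Lie polynomial is a Lyndon word.

\begin{lemma}\label{triangular}
Let \(\mathcal W\) be a well-ordered set and \(\Psi\) a continuous linear
endomorphism of \(\prod_{w\in\mathcal W}\F_pw\). If each \(\Psi(w)-w\) involves
only elements larger than \(w\), then \(\Psi\) is bijective.
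\end{lemma}
\begin{proof}
The map preserves the least term of a nonzero vector, so it is injective. Its
image is closed. A nonzero continuous functional is a finite combination of
coordinate functionals. If \(w\) is the largest index occurring in it, the
functional does not vanish on \(\Psi(w)\). Hence \(\Psi\) is onto.
\end{proof}

\begin{proposition}\label{criterion}
Let \(N\) be admissible and \(1\ne r\in N\). If the initial form of \(r\) in
\(N\) is a Lie element, then \(\cd F/(r)\le2\). This applies whenever the
degree of \(r\) in \(N\) is prime to \(p\), and in particular when
\(r\notin\Phi(N)\).
\end{proposition}
\begin{proof}
Take an adapted basis of \(V\), with chain \((V_i)\), and lift it to a free
basis \((y_i)\) of \(N\) converging to \(1\). Then \(B\) consists of all formal
sums of words in the letters \(Y_i=y_i-1\). Order the words by length, and then
lexicographically with \(Y_1<Y_2<\cdots\). This is a well-order compatible with
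multiplication. Let \(n\) be the degree of \(r\) and \(\rho\) its initial form,
and write the least word of \(\rho\) as \(tY_a\), where \(t\) has length
\(n-1\). Setting all letters outside this word equal to zero turns \(\rho\)
into a Lie polynomial with the same least word. So \(tY_a\) is a Lyndon word.

\emph{The least words of the conjugates.}
Choose a continuous section \(\sigma:Q\to F\). Let \(\theta:\Omega\to I^n\) be
the continuous linear map with
\[
\theta(g)=\sigma(g)\,r\,\sigma(g)^{-1}-1\qquad(g\in Q).
\]
The part of \(\theta(\lambda)\) of degree \(n\) is \(\lambda\rho\), for the
diagonal action on \(V^{\hot n}\). Grouping words by their first \(n-1\)
letters, we have
\[
\rho=tv+\sum_{t'>t}t'v_{t'},\qquad v\in V_a\setminus V_{a+1},\quad v_{t'}\in V.
\]
The basis is adapted, so \(g\in Q\) changes each word only by larger words.
Hence \(g\rho\) is \(t(gv)\) plus terms whose first \(n-1\) letters form a word
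larger than \(t\). By linearity and continuity, \(\lambda\rho\) is
\(t(\lambda v)\) plus such terms for every \(\lambda\in\Omega\).

For \(b\ge a\) put \(\Omega_b=\{\lambda:\lambda v\in V_b\}\). These subspaces
are open, \(\Omega_a=\Omega\), and \(\dim\Omega_b/\Omega_{b+1}\le1\). Their
intersection is zero by \eqref{torsionfree}. Whenever
\(\Omega_b\ne\Omega_{b+1}\), choose \(\lambda_b\) with
\(\lambda_bv\equiv Y_b\pmod{V_{b+1}}\). The elements \(\lambda_b\) form a
topological basis of \(\Omega\), and
\begin{equation}\label{leading}
\theta(\lambda_b)=tY_b+\text{larger words}.
\end{equation}
Let \(\mathcal L\) be the set of the words \(tY_b\) obtained in this way.

\emph{Absence of overlaps.}
Suppose that a proper suffix \(t''Y_b\) of \(tY_b\in\mathcal L\) is a prefix of
a word of \(\mathcal L\). Its length is less than \(n\), so it is a prefix of
\(t\). Since \(a\le b\), in dictionary order we get
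\[
t''Y_a\le t''Y_b<tY_a.
\]
This is impossible, because \(t''Y_a\) is a proper suffix of the Lyndon word
\(tY_a\).

Call a word \emph{reduced} if it has no subword in \(\mathcal L\). A word that
is not reduced has the form \(w\ell w'\) with \(w\) reduced and
\(\ell\in\mathcal L\), as one sees from the leftmost occurrence. This form is
unique, since two different ones would give overlapping occurrences.

\emph{The relation module.}
Let \(C\subseteq B\) be the closed span of the reduced words, and define
\[
\Psi:C\oplus(C\hot\Omega\hot B)\longrightarrow B,\qquad
(c,\ c'\otimes\lambda\otimes f)\longmapsto c+c'\theta(\lambda)f.
\]
Index the basis vector \(w\otimes\lambda_b\otimes w'\) by the word
\(wtY_bw'\). Then the basis of the source is indexed by all words, and
\(\Psi\) is bijective by \eqref{leading} and Lemma~\ref{triangular}.

Put \(R=(r)\) and \(\mathfrak r=\ker(B\to\F_p[[N/R]])\). This is the two-sided
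ideal generated by \(\theta(\Omega)\). The image \(E\) of the second summand
under \(\Psi\) is a closed right ideal contained in \(\mathfrak r\). Moreover
\(B\theta(\Omega)B=(C+E)\theta(\Omega)B\subseteq E\), so \(E=\mathfrak r\).
Consequently \(C\cong\F_p[[N/R]]\), and
\(\mathfrak r\cong C\hot\Omega\hot B\) as a right \(B\)-module. It follows that
\begin{equation}\label{free}
\F_p[[N/R]]\hot\Omega\longrightarrow\mathfrak r/\mathfrak rI,\qquad
c\otimes\lambda\longmapsto c\,\theta(\lambda),
\end{equation}
is bijective. Identify its source with \(\F_p[[F/R]]\) by
\(y\otimes g\mapsto y\sigma(g)\). The rule \(z\mapsto z-1\) defines a linear
map \(R/\Phi(R)\to\mathfrak r/\mathfrak rI\). For \(y\in N\) we have
\(y(z-1)y^{-1}\equiv y(z-1)\) modulo \(\mathfrak rI\). Hence \eqref{free}
factors through the surjection
\[
\F_p[[F/R]]\longrightarrow R/\Phi(R),\qquad1\longmapsto r,
\]
which is therefore an isomorphism. Now \eqref{relation} for \(R\), reduced
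modulo \(p\), is a free resolution of \(\F_p\) of length two.
\end{proof}

\subsection{Roots of relators}
\begin{proof}[Proof of Theorem~\ref{rootmain}]
Choose \(n\) with \(r\in\gamma_nF\setminus\gamma_{n+1}F\). The subgroup
\(\gamma_nF\) is admissible by Lemma~\ref{extension}. By Zorn's lemma there is
a minimal admissible \(N\) with \(r\in N\subseteq\gamma_nF\). Since
\([N,N]\subseteq\gamma_{n+1}F\), the class of \(r\) in \(N_\ab\) is nonzero.
Write it as \(qu\), where \(q\) is a power of \(p\) and
\(u\in N\setminus\Phi(N)\).

By \eqref{torsionfree}, the map \(\Lambda\to N_\ab\),
\(\lambda\mapsto\lambda u\), is injective modulo \(p\). Its source and target
are torsion-free compact \(\Z_p\)-modules. So it is injective, and its cokernel
\(N/(u)[N,N]\) is torsion-free. By Lemma~\ref{extension} the subgroup
\((u)[N,N]\) is admissible. It contains \(r\), so it equals \(N\). Thus \(u\)
is a basis of \(N_\ab\), and \(N=(u)\) because \([N,N]\subseteq\Phi(N)\).

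If \(\cd F/(r)>2\), then the degree of \(r\) in \(N\) is divisible by \(p\), by
Proposition~\ref{criterion}. In particular \(r\in\Phi(N)\), that is, \(q>1\).
\end{proof}

\section{Syllables and exceptional primes}\label{primes}
\subsection{Two consequences of the syllable count}
Let \(g_j\) be the product of the first \(j\) syllables in \eqref{syllables},
with \(g_0=1\). Then \(r-1=\sum_j(g_j-g_{j-1})\), and \(g_j-g_{j-1}\) is a left
multiple of \(x_{i_j}-1\). Uniqueness of the Fox derivatives gives
\begin{equation}\label{fox}
\partial_ir\,(x_i-1)=\sum_{j:\,i_j=i}(g_j-g_{j-1}).
\end{equation}
This holds for integral and for \(p\)-adic exponents, and the number of terms
on the right does not depend on them.

The second consequence concerns initial forms. The monomial used in its proof
is the one from Magnus's classical proof that free groups embed in power series
rings.

\begin{lemma}\label{short}
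Let \(w\) be a word with fewer than \(p\) factors \(z_i^f\), \(f\in\Z_p\), in
the generators of a free pro-\(p\) group of finite rank. Let \(q\) be a power
of \(p\) dividing the exponent sum of every \(z_i\). If \(w\) is nontrivial in
the abstract free product \(\Z/q*\cdots*\Z/q\) on the \(z_i\), then the initial
form of \(w\) is a Lie polynomial.
\end{lemma}
\begin{proof}
Let \(q_0\) be the largest power of \(p\) such that \(w\) is trivial in
\(\Z/q_0*\cdots*\Z/q_0\). Then \(1\le q_0<q\). Expand \(w\) over \(\F_p\) in
the letters \(Z_i=z_i-1\), and let \(n\) be the least degree occurring in
\(w-1\). We claim that
\begin{equation}\label{window}
q_0<n<pq_0.
\end{equation}

Since \(z_i^{q_0}=1+Z_i^{q_0}\), the series \(w-1\) lies in the ideal generated
by the \(Z_i^{q_0}\). The coefficient of \(Z_i^{q_0}\) itself is its
coefficient in \((1+Z_i)^{e}\), where \(e\) is the exponent sum of \(z_i\).
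This coefficient is zero, because \(pq_0\) divides \(e\). Hence \(n>q_0\).

In the free product of copies of \(\Z/pq_0\), the word \(w\) has a normal form
\(z_{a_1}^{c_1}\cdots z_{a_h}^{c_h}\) with \(1\le h<p\), \(a_j\ne a_{j+1}\) and
\(0<c_j<pq_0\). The two words have the same expansion modulo the monomials
containing some \(Z_i^{pq_0}\). Write \(c_j=b_jc_j'\), where \(b_j\le q_0\) is
a power of \(p\) and \(p\nmid c_j'\). To produce the monomial
\(Z_{a_1}^{b_1}\cdots Z_{a_h}^{b_h}\), each of the \(h\) factors must supply
one of its \(h\) blocks. Its coefficient is therefore
\(c_1'\cdots c_h'\ne0\), and \(n\le hq_0<pq_0\). This proves \eqref{window}.

Let \(\mathfrak L\) be the free restricted Lie algebra on the \(Z_i\), and
\(\mathfrak a\) its restricted ideal generated by the \(Z_i^{q_0}\). The
restricted enveloping algebra of \(\mathfrak L/\mathfrak a\) is the quotient of
the free associative algebra by the \(Z_i^{q_0}\), and
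\(\mathfrak L/\mathfrak a\) embeds in it
\cite[Chapter~V, Theorem~12]{jacobson}. So the initial form of \(w\) lies in
\(\mathfrak a\). Let \(\mathfrak a_0\) be the ordinary Lie ideal of
\(\mathfrak L\) generated by the \(Z_i^{q_0}\). It is concentrated in degrees
at least \(q_0\). Hence \(\mathfrak a_0+\mathfrak L_{\ge pq_0}\) is closed
under \(p\)th powers, and so contains \(\mathfrak a\). In degrees above
\(q_0\), the ideal \(\mathfrak a_0\) lies in \([\mathfrak L,\mathfrak L]\). By
\eqref{window}, the initial form lies in \([\mathfrak L,\mathfrak L]\). This
space consists of Lie polynomials, since
\([\xi^p,\zeta]=(\operatorname{ad}\xi)^p\zeta\).
\end{proof}

\subsection{The alternative of Serre and Gildenhuys}
\begin{proof}[Proof of Theorem~\ref{serremain}]
Assume that \(\cd F/(r)>2\). Take \(u\), \(q>1\) and \(N=(u)\) from
Theorem~\ref{rootmain}, and keep the notation \(Q,\Lambda,\Omega,V\).

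(a) We first show that \(N\) is the normal closure of a generator. By
\eqref{relation}, some \(\partial_iu\) is nonzero in \(\Lambda\). Then
\(\partial_ir=q\,\partial_iu\) is nonzero and divisible by \(p\) in
\(\Lambda\). Put \(x=x_i\). After collecting terms, the image of the right side
of \eqref{fox} is an integral combination of distinct elements of \(Q\), with
coefficients of absolute value less than \(p\). Distinct elements of \(Q\) are
linearly independent in \(\Omega\). So these coefficients are divisible by
\(p\), and hence are zero. Thus \(\partial_ir\,(x-1)=0\) in the domain
\(\Lambda\), and \(x\in N\).

Write \(x=\lambda u\) in \(N_\ab\). The element \(\lambda\) is a unit of the
local ring \(\Lambda\), for otherwise \(x\in N^p[N,F]\subseteq\Phi(F)\).
Consequently \(N=(x)\), the module \(N_\ab\) is free on \(x\), and
\begin{equation}\label{unit}
r=q\lambda^{-1}x\quad\text{in }N_\ab.
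\end{equation}

Identify \(Q\) with the subgroup of \(F\) generated by the other \(x_j\).
Moving their syllables to the right expresses \(r\) as a word \(w\) with fewer
than \(p\) factors \(z_j^f\). Here \(z_j=h_jxh_j^{-1}\), for finitely many
distinct \(h_j\in Q\). The \(z_j\) are linearly independent in
\(V=\Omega x\). So the initial form of \(r\) in \(N\) is that of \(w\),
computed as if the \(z_j\) were free generators. If \(E_j\) is the exponent sum
of \(z_j\) in \(w\), then \eqref{unit} reads \(\sum_jE_jh_j=q\lambda^{-1}\).
Hence \(q\) divides every \(E_j\), while \(pq\) does not divide \(\sum_jE_j\).

If \(w\) were nontrivial in \(\Z/q*\cdots*\Z/q\), then Lemma~\ref{short} and
Proposition~\ref{criterion} would give \(\cd F/(r)\le2\). So it is trivial
there. We have shown that
\begin{equation}\label{gildenhuystype}
r\in(x^q),\qquad\text{and }pq\text{ does not divide the exponent sum of }x
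\text{ in }r.
\end{equation}
When the exponents in \eqref{syllables} are integers, the \(h_j\) lie in
\(F_d\), and the inclusion holds for the normal closure in \(F_d\).

Finally, \eqref{gildenhuystype} implies \((r)=(x^q)\). Indeed, for \(M=(x^q)\)
the group \(M/M^p[M,F]\) is generated by \(x^q\). The exponent sum of \(x\),
divided by \(q\), identifies this group with \(\F_p\). So \(r\) generates it as
well, and the Frattini argument gives \(M=(r)\).

(b) The images of \(a\) and \(b\) generate a torsion-free abelian subgroup
\(A\) of \(Q\). Suppose first that \(A\) is procyclic. One of the two images
generates it, say \(b=a^ez\) with \(e\in\Z_p\) and \(z\in N\). Then
\(r=[a,z]\in[N,F]\), so the coefficient of \(r\) in \(N_\ab=\Lambda u\) has
augmentation zero. But this coefficient is \(q\).

Hence \(A\cong\Z_p^2\), with basis the images of \(a\) and \(b\). The preimage
\(H\) of \(A\) in \(F\) is free pro-\(p\). The map \(H\to A/A^p\) therefore
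lifts to a homomorphism \(\psi\) from \(H\) to the Heisenberg group of order
\(p^3\). It sends \(N\) into the centre, which has order \(p\), and
\(\psi([a,b])\ne1\). Thus \(r\notin\Phi(N)\), contrary to \(q>1\).
\end{proof}

\subsection{The Fox content}
\begin{proposition}\label{content}
For \(1\ne r\in F_d\), the integer \(m(r)\) is positive and is divisible by
every exceptional prime. It satisfies the two inequalities of
Theorem~\ref{main}\textup{(a)}.
\end{proposition}
\begin{proof}
Let \(n\) and \(\Gamma\) be as in the introduction, and put
\(N_0=\ker(F_d\to\Gamma)\). The torsion-free group \(F_d/\gamma_nF_d\) is a
quotient of \(\Gamma\). Hence \(N_0\subseteq\gamma_nF_d\), and
\(r\notin[N_0,N_0]\). The discrete version of \eqref{relation}, which is the
Magnus embedding, shows that some \(\partial_ir\) is nonzero in \(\Z\Gamma\).
So \(m=m(r)\) is positive.

The pro-\(p\) completion \(Q\) of \(\Gamma\) is torsion-free nilpotent and
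contains \(\Gamma\). By Lemma~\ref{extension}, \(N=\ker(F\to Q)\) is
admissible. If \(p\nmid m\), some Fox derivative of \(r\) is nonzero in
\(\Omega\). Then \(r\notin\Phi(N)\), and \(p\notin\Sigma(r)\) by
Proposition~\ref{criterion} and \eqref{sigma}.

Suppose that the number of nonzero exponent sums is not one. Then every
generator has infinite order in \(G_\ab\), and so is nontrivial in \(\Gamma\).
Choose \(i\) with \(\partial_ir\ne0\) in the domain \(\Z\Gamma\). The element
\(\omega=\partial_ir\,(x_i-1)\) is nonzero, is divisible by \(m\), and has
augmentation zero. The sum of its positive coefficients is therefore a positive
multiple of \(m\). By \eqref{fox} this sum is at most \(s(r)\), so
\(m\le s(r)\).

If moreover \(s(r)<2m\), then \(\omega=m(g'-g)\) with \(g\ne g'\) in
\(\Gamma\). Since \(\omega\) vanishes in \(\Z[\Gamma/\langle x_i\rangle]\), we
have \(g'=gx_i^e\) with \(e\ne0\). Then \(\partial_ir=mg\,\partial_i(x_i^e)\),
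and the exponent sum of \(x_i\) in \(r\) is \(me\ne0\). This cannot happen for
\(r\in[F_d,F_d]\).
\end{proof}

\subsection{Examples and small primes}\label{examples}
For \(v\ne1\) the group \(F/(v^p)\) has torsion, because
\((v^p)\subseteq\Phi((v))\). Hence \(p\) is exceptional for \((x_1x_2)^p\),
where \(s=p\), and for \([x_1,x_2]^p\), where \(s=2p\). These relators attain
the two bounds in Theorem~\ref{main}(a). The first does not lie in the normal
closure of a generator, so \(p>s(r)\) cannot be replaced by \(p\ge s(r)\) in
Theorem~\ref{main}(b).

As an illustration of (b), consider the family
\[
r=x^a\,[x^b,\,y^{-e}x^cy^e],\qquad abce\ne0,
\]
for which \(s(r)\le4\). A prime \(p\ge5\) is exceptional exactly when it
divides \(a\) and the \(p\)-part of \(a\) divides \(b\) or \(c\).

The next test is valid at every prime. It applies to some relators whose
initial forms are \(p\)th powers; an earlier family beyond the reach of
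filtrations was treated in \cite{gik}. Let \(x=x_1\), let \(q>1\) be a power of
\(p\), and let \(U\) be the kernel of the exponent sum of \(x\) modulo \(q\).
The group \(U\) is free on \(x^q\) and the elements \(x^jx_ix^{-j}\), where
\(i\ge2\) and \(0\le j<q\). Fix \(n\ge2\), and let \(\overline F\) be the
quotient of \(F/\gamma_{n+1}U\) obtained by making \(x^q\) central. The image
of \(U\) in \(\overline F\) is \(\langle x^q\rangle\times W\), where \(W\) is
free nilpotent pro-\(p\) of class \(n\) and \(x\) permutes its generators. Let
\(\nu=1+x+\cdots+x^{q-1}\) act on the lattice \(L=\gamma_nW\), written
additively.

\begin{proposition}\label{norm}
Let \(r=x^qc\), where \(c\in\gamma_nU\) has image \(\bar c\in L\). If
\(\nu\bar c\notin pL\), then \(\cd F/(r)\le2\).
\end{proposition}
\begin{proof}
The sublattice \(L_0=\ker\nu\) contains \((x-1)L\), and \(L/L_0\) is
torsion-free. So \(\langle x^q\bar c\rangle L_0\) is normal in \(\overline F\).
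Its preimage \(N\) in \(F\) contains \(r\), and \(U/N\cong W/L_0\) is
torsion-free nilpotent.

Suppose that \(F/N\) has torsion. Then some \(g=x^{q/p}w\), with \(w\in W\),
has order \(p\) in \(F/N\). In \(\overline F\) we have \(g^p=x^qw'\) with
\(w'\in W\), and \(g^p\in\langle x^q\bar c\rangle L_0\) forces
\(w'\in\bar c+L_0\). The element \(w'\) commutes with \(g\) and is central in
\(W\), so \(x^{q/p}\) fixes it. Hence \(\nu\bar c=\nu w'\in pL\), a
contradiction.

Thus \(F/N\) is a torsion-free compact \(p\)-adic analytic group. The completed
\(\F_p\)-algebra of such a group is a domain \cite[Theorem~C]{ardakovbrown}, so
\(N\) is admissible. Since \(r\notin\Phi(U)\) and \(\Phi(N)\subseteq\Phi(U)\),
Proposition~\ref{criterion} applies.
\end{proof}

For instance, let \(a=[x_2,x,\ldots,x]\) with \(q-1\) copies of \(x\), and let
\(c=[x_3,a,\ldots,a]\) with \(n-1\) copies of \(a\). Modulo \(p\), the class of
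\(a\) in \(W_\ab\) is the invariant vector \(\nu x_2\). Therefore
\(\nu\bar c\equiv[\nu x_3,\nu x_2,\ldots,\nu x_2]\not\equiv0\). Here
\(m(x^qc)=q\), so \(\Sigma(x^qc)\) is empty. Yet \(x^qc\) agrees with \(x^q\)
modulo \(\gamma_{n-1}((x))\), and \(n\) is arbitrary.

\section{The higher homotopy groups}\label{homotopy}
\subsection{Models and torsion towers}
Let \(X\) be a finite connected two-complex, and \(P_\bullet\) a free
simplicial loop model of \(X\) that is finitely generated in each degree. For
\(j\ge2\), the groups
\[
A_n^j=\pi_{j-1}(P_\bullet/\gamma_nP_\bullet)
\]
are finitely generated abelian. Write \(X_k=k_\infty X\) for \(k\subseteq\Q\),
and \(X_{\Z_p}=X_p^\wedge\). In both cases \(X_k\) is the classifying space of
the inverse limit of the degreewise localizations, or \(p\)-completions, of the
groups \(P_\bullet/\gamma_nP_\bullet\) \cite[Chapter~IV]{bk}. These operations
are exact on finitely generated nilpotent groups. We thus have Milnor sequences
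\begin{equation}\label{milnor}
0\longrightarrow\limone_n(A_n^{j+1}\otimes k)\longrightarrow\pi_j(X_k)
\longrightarrow\limi_n(A_n^j\otimes k)\longrightarrow0,
\end{equation}
natural in \(k\). If \(k\subseteq\Q\) and \(1/p\notin k\), the inclusion
\(k\subseteq\Z_p\) induces a map \(k_\infty X\to X_p^\wedge\). The passage to
torsion subgroups in the next proof is taken from \cite[Lemma~3.2]{adelic}.

\begin{proposition}\label{splitting}
If \(\Q_\infty X\) is aspherical, then for every subring \(k\subseteq\Q\) the
natural maps give isomorphisms
\[
\pi_j(k_\infty X)\cong\prod_{1/p\notin k}\pi_j(X_p^\wedge),\qquad j\ge2.
\]
\end{proposition}
\begin{proof}
By \eqref{milnor}, \(\limi_n(A_n^j\otimes\Q)=0\) for all \(j\ge2\). In a tower
of finite-dimensional vector spaces, the images in each term stabilize to the
image of the limit. Hence for each \(n\) some transition \(A_{n'}^j\to A_n^j\)
lands in the finite torsion subgroup \(T_n^j\). The inclusion of towers
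\((T_n^j)\to(A_n^j)\) is therefore a pro-isomorphism, and it remains one after
tensoring with any ring. Towers of finite groups have zero \(\limone\). So
\eqref{milnor} gives
\[
\pi_j(k_\infty X)=\limi_n(T_n^j\otimes k),\qquad
\pi_j(X_p^\wedge)=\limi_n(T_n^j\otimes\Z_p).
\]
It remains to note that
\(T_n^j\otimes k=\prod_{1/p\notin k}T_n^j\otimes\Z_p\).
\end{proof}

\subsection{The local factors}
We use the following result of \cite[Appendix~A.2]{adelic}, deduced there from
Quillen's Whitehead theorem for simplicial pro-\(p\) groups \cite{quillen}. One
has \(\pi_2(X_p^\wedge)\cong\Z_p^S\) for an at most countable set \(S\), and
\begin{equation}\label{wedge}
\pi_j(X_p^\wedge)\cong\limi_J\ \pi_j\Bigl(\bigvee_JS^2\Bigr)\otimes\Z_p
\qquad(j\ge2).
\end{equation}
Here \(J\) runs over the finite subsets of \(S\), and the transition maps
collapse spheres. Limits of this kind also arise as \v Cech homotopy groups of
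shrinking wedges, and are computed there in the same way \cite{brazas}.

\begin{proposition}\label{local}
If \(d\ge2\) and \(p\in\Sigma(r)\), then for all \(j\ge2\),
\[
\pi_j(K_p^\wedge)\cong\prod_{n=2}^j\bigl(\pi_j(S^n)\otimes\Z_p\bigr)^\N.
\]
\end{proposition}
\begin{proof}
Put \(R=(r)\subseteq F\) and \(H=F/R\). The group \(H\) is infinite because
\(d\ge2\). The nonzero module \(M=\pi_2(K_p^\wedge)\) is the kernel of the
surjection \(\Z_p[[H]]\to R_\ab\) \cite[proof of Proposition~2.1]{adelic}.
Since \(R_\ab\) is torsion-free, \(M/pM\) is a nonzero submodule of
\(\F_p[[H]]\).

If \(M/pM\) were finite, it would contain a nonzero \(H\)-invariant element. In
the algebra of each finite quotient of \(H\), such an element is a multiple of
the sum of all group elements. That sum maps to zero in the algebra of every
proper quotient. As \(H\) is infinite, each finite quotient of \(H\) is a
proper quotient of another one, so the invariant element is zero. This
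contradiction shows that \(S\) is infinite.

Choose a system of basic products on \(S\). Those involving only letters of
\(J\) form a system of basic products on \(J\). Hilton's theorem \cite{hilton}
gives
\[
\pi_j\Bigl(\bigvee_JS^2\Bigr)=\bigoplus_w\pi_j(S^{|w|+1}),
\]
where \(w\) runs over these products, \(|w|\) is the weight, and each summand
is embedded by composition with the corresponding Whitehead product. Collapsing
a sphere kills the summands that involve it and fixes the others. Hence the
limit in \eqref{wedge} is \(\prod_w\pi_j(S^{|w|+1})\otimes\Z_p\), over all
basic products on \(S\). Each weight occurs a countably infinite number of
times, and weights \(|w|\ge j\) contribute nothing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The space \(\Q_\infty K\) is aspherical by \cite[Corollary~12.7]{liemodels}, or
by \cite[Proposition~2.5]{adelic}. Propositions~\ref{splitting} and~\ref{local}
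therefore give \eqref{formula}. Finiteness of \(\Sigma(r)\) and part (a) follow
from Proposition~\ref{content} and \eqref{formula}.

If \(p>s(r)\) is exceptional, then \eqref{sigma} and the proof of
Theorem~\ref{serremain}(a) give \eqref{gildenhuystype} in \(F_d\). This is the
condition in (b). Conversely, that condition implies \((r)=(x_i^q)\) in \(F\),
as shown in the same proof. Then \(F/(r)\) has torsion, so \(p\) is
exceptional. Part (c) is Theorem~\ref{serremain}(b), applied at every prime,
together with \eqref{formula}.
\end{proof}

\appendix
\section{The product formula for finite two-complexes}\label{twocomplexes}
Let \(X\) be a finite connected two-complex and \(\eta:S^3\to S^2\) the Hopf
map. We need two consequences of the completed Mannan formulas of
\cite[Theorem~1.2 and Appendix~A]{adelic}.
\begin{enumerate}[label=(\roman*)]
\item If \(\pi_2(\Q_\infty X)=0\), then \(\Q_\infty X\) is aspherical.
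Otherwise \(\pi_3(\Q_\infty X)\ne0\), since it is the space of symmetric
tensors in the completed tensor square of \(\pi_2(\Q_\infty X)\).
\item The compact group \(\pi_3(X_p^\wedge)\) is topologically generated by the
classes \(\alpha\circ\eta\) with \(\alpha\in\pi_2(X_p^\wedge)\). These
correspond to the tensors \(\alpha\otimes\alpha\).
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{converse}]
If \(\pi_2(\Q_\infty X)=0\), then every \(\kappa_j\) is bijective by (i) and
Proposition~\ref{splitting}. It remains to assume that \(\kappa_2\) is
bijective and to deduce that \(\pi_2(\Q_\infty X)=0\).

For \(k=\Z_p\), the derived limits in \eqref{milnor} vanish by compactness. By
naturality, \(\kappa_2\) kills \(\limone_nA_n^3\), so this group is zero. A
tower of countable abelian groups with zero derived limit is Mittag--Leffler
\cite{gray}. Hence the images of the transitions into \(A_n^3\) stabilize to a
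subgroup \(D_n\), and \(D_n\) is the image of \(\pi_3(\Z_\infty X)\).

Fix a prime \(p\). Since \(\kappa_2\) is onto, the image of
\(\pi_2(X_p^\wedge)\) in \(A_n^2\otimes\Z_p\) lies in the image of the
countable group \(A_n^2\). It is also a compact group, so it is finite. For
integers \(e\) one has \((e\alpha)\circ\eta=e^2(\alpha\circ\eta)\). By (ii),
the image of \(\pi_3(X_p^\wedge)\) in \(A_n^3\otimes\Z_p\) therefore lies in
the finite torsion subgroup. The map \(A_n^3\to A_n^3\otimes\Z_p\) has finite
kernel and sends \(D_n\) into that image. So \(D_n\) is finite.

It follows that \(\limi_n(A_n^3\otimes\Q)=0\). Towers of finite-dimensional
vector spaces have zero derived limit, so \eqref{milnor} gives
\(\pi_3(\Q_\infty X)=0\). By (i), \(\pi_2(\Q_\infty X)=0\).
\end{proof}

\end{document}
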